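\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main-theorem}{Theorem}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

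\begin{document}

\title{Periodic symmetric algebras are Calabi--Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the periodic symmetric algebras over an algebraically closed field of characteristic zero, with no restriction on the quiver, the representation type or the period. For even $n\geq 4$, a symmetric algebra has period dividing $n$ if and only if it is the quotient of an $(n-1)$-Calabi--Yau dg algebra by a single central element of degree $2-n$. Equivalently, it is the endomorphism algebra of an $(n-2)$-cluster tilting object in a triangulated category whose Serre functor and $(n-2)$-th suspension are both the identity. The main step is to find a periodicity class all of whose powers are annihilated by the Batalin--Vilkovisky operator.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{sec:intro}

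We work over an algebraically closed field $K$, which has characteristic zero except in Corollary~\ref{cor:p}. Algebras are finite-dimensional, and are assumed to be basic, indecomposable and not simple. These conventions do not apply to dg algebras. Modules are right modules, $D=\Hom_K(-,K)$, and $A^e=A^{\op}\otimes_KA$. A \emph{trace} on an algebra $A$ is a linear form $\lambda$ with $\lambda(ab)=\lambda(ba)$. The algebra is \emph{symmetric} if it has a trace for which the bilinear form $\lambda(ab)$ is non-degenerate. It is \emph{periodic} if $\Omega^n_{A^e}(A)\cong A$ for some $n\geq1$, and the least such $n$ is its \emph{period}. If $\Omega^n_{A^e}(A)$ is only required to be an invertible bimodule, then $A$ is \emph{twisted periodic}. By \cite{GSS}, this weaker condition holds exactly when all simple $A$-modules are periodic.

Erdmann and Skowro\'nski have emphasized the problem of finding and classifying the periodic algebras, and the symmetric ones in particular. Their weighted surface algebras \cite{ES1} and higher tetrahedral algebras \cite{ES2} are, apart from singular cases, tame symmetric algebras of period $4$. For wild algebras, or for longer periods, a classification by quivers and relations seems out of reach. One may still ask whether all periodic symmetric algebras have a common origin.

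Two sources of periodicity are well known. The first is the theory of hypersurfaces, over which minimal resolutions are eventually periodic \cite{Ei}. The second is cluster tilting theory. If $T$ is a $d$-cluster tilting object of a Hom-finite triangulated category in which $\Sigma^d$ is the identity, then $\End(T)$ has period dividing $d+2$ (see \cite{Du,JM1}). Ladkani \cite{La} used $2$-Calabi--Yau categories in this way to study algebras attached to triangulated surfaces. We prove that each of these two sources produces every periodic symmetric algebra.

The closest earlier work is that of Jasso and Muro. In \cite{JM1} they realize every twisted periodic algebra as the endomorphism algebra of a $d$-cluster tilting object $T$ with $\Sigma^dT\cong T$. For a periodic algebra, $\Sigma^d$ is then the identity on $\add T$, but this does not by itself identify $\Sigma^d$, or the Serre functor, on the whole category. In \cite{JM2} they find the obstruction to lifting a Calabi--Yau structure from $\add T$ to the dg level, and show that such a lift need not exist. Our contribution is to prove that the obstruction vanishes for all periodic symmetric algebras.

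Let $A$ be a symmetric algebra. We call $\chi\in\HH^n(A)$, $n\geq1$, a \emph{periodicity class} if the cone of $\chi\colon A\to A[n]$ is a perfect complex of bimodules. Such a class exists if and only if the period of $A$ divides $n$, and then $n$ is even. A non-degenerate trace is \emph{reduced} if it vanishes on all idempotents. Reduced traces always exist. Each of them determines a Batalin--Vilkovisky operator $\Delta\colon\HH^m(A)\to\HH^{m-1}(A)$.

The next two theorems contain the vanishing result and its categorical form.

\begin{main-theorem}\label{th:1}
Let $A$ be a periodic symmetric algebra of period dividing $n$, equipped with a reduced trace. Then there is a periodicity class $\chi\in\HH^n(A)$ with $\Delta(\chi^j)=0$ for all $j\geq1$. In particular, the Gerstenhaber bracket $[\chi,\chi]$ is zero.
\end{main-theorem}

A $d$-cluster tilting object $T$ is \emph{$d\bZ$-cluster tilting} if $\add\Sigma^dT=\add T$. For a dg algebra $\cA$, we denote by $\cD(\cA)$ its derived category and by $\per\cA$ the subcategory of perfect modules.

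\begin{main-theorem}\label{th:2}
Let $d\geq2$ be even, and let $\cA$ be a dg algebra which is a $d\bZ$-cluster tilting object of $\per\cA$. Assume that $A=H^0(\cA)$ is a symmetric algebra and that $H^{-d}(\cA)\cong A$ as $A$-bimodules. Then $\cA[d]\cong\cA\cong D\cA$ in $\cD(\cA^e)$.
\end{main-theorem}

For $d=2$, this shows that $\Sigma^2$ is the identity on the cluster category of any quiver with potential whose Jacobian algebra is finite-dimensional and symmetric. This is the property conjectured by Hua and Keller \cite{HK} for Jacobi-finite potentials on quivers with one vertex.

A dg algebra $R$ is \emph{smooth} if it is perfect over $R^e$. It is \emph{$m$-Calabi--Yau} if, moreover, $\RHom_{R^e}(R,R^e)\cong R[-m]$ in $\cD(R^e)$. For $d\geq1$, we say that $A$ is a \emph{hypersurface of degree $-d$ in $R$} if $R$ is concentrated in non-positive degrees, $H^0(R)\cong A$, and the projection $R\to A$ fits into a triangle
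\[
 R[d]\xrightarrow{\ f\ }R\longrightarrow A\longrightarrow R[d+1]
\]
in $\cD(R^e)$. Thus $f\in\HH^{-d}(R)$ is central in the derived sense, and $A$ is the quotient of $R$ by $f$.

We can now state our main result.

\begin{main-theorem}\label{th:3}
For a symmetric algebra $A$ and an even integer $n\geq4$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $A$ is periodic of period dividing $n$.
\item $A$ is the endomorphism algebra of an $(n-2)$-cluster tilting object in a Hom-finite, idempotent complete, algebraic triangulated category whose Serre functor and $\Sigma^{n-2}$ are both isomorphic to the identity.
\item $A$ is a hypersurface of degree $2-n$ in an $(n-1)$-Calabi--Yau dg algebra.
\item $A$ is a hypersurface of degree $2-n$ in a smooth dg algebra.
\end{enumerate}
\end{main-theorem}

Since $n$ may be any multiple of the period, this covers all periodic symmetric algebras. The theorem also holds in all characteristics that are large relative to $n$ and $\dim_KA$.

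Two stronger statements are not proved here. First, Enomoto \cite{En} has disproved the periodicity conjecture by a twisted periodic algebra which is not periodic. His algebra is not symmetric, and we do not decide whether a symmetric example exists. Second, our Calabi--Yau structures are isomorphisms of bimodules. We do not lift them to cyclic homology, so we do not claim that $R$ is given by a superpotential.

The proof of Theorem~\ref{th:1} takes place in the Hochschild complex of the singularity category of $A$. We conjugate Connes' operator by the powers of a periodicity class. The resulting obstructions lie in a negative cyclic homology group that is controlled by Goodwillie's theorem. The idea of using that theorem to produce Calabi--Yau data comes from Van den Bergh \cite{VdB}.

The paper is arranged as follows. Section~\ref{sec:pre} collects the facts we need on periodicity classes and mixed complexes. Section~\ref{sec:sing} treats the mixed complex of the singularity category of a symmetric algebra. Theorems \ref{th:1}, \ref{th:2} and \ref{th:3} are proved in Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3}. Our general references are \cite{SY} for self-injective algebras, \cite{Lo} for cyclic homology and \cite{Ke2} for dg categories.

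\section{Preliminary results}\label{sec:pre}

Let $A$ be a symmetric algebra with a complete set $e_1,\dots,e_r$ of primitive orthogonal idempotents. We denote by $\varepsilon_i\colon A\to K$ the character of the simple module at $e_i$. A trace is non-degenerate exactly when it is non-zero on the socle of each $e_iA$, and these socles lie in the radical. Hence, if $\lambda$ is a non-degenerate trace, then $\lambda-\sum_i\lambda(e_i)\varepsilon_i$ is a reduced trace. We fix a reduced trace $\lambda$, and choose $s_i$ in the socle of $e_iA$ with $\lambda(s_i)=1$. Each $s_i$ is central, and
\begin{equation}\label{eq:socle}
 \lambda(s_ia)=\varepsilon_i(a)\quad(a\in A),\qquad s_is_j=0.
\end{equation}

\begin{lemma}\label{lem:per}
Let $\chi\in\HH^n(A)$ be a periodicity class. Then $n$ is even, multiplication by $\chi$ is injective on $\HH^m(A)$ for $m\geq1$, and the periodicity classes of degree $n$ are the classes $z\chi$ with $z$ a central unit of $A$.
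\end{lemma}

\begin{proof}
The periodicity classes are the classes that induce isomorphisms $\Omega^n_{A^e}(A)\to A$ in the stable category of the self-injective algebra $A^e$. For $m\geq1$, the group $\HH^m(A)$ consists of the stable morphisms $\Omega^m_{A^e}(A)\to A$. This gives injectivity. In particular $\chi^2\neq0$, so $n$ is even by graded commutativity. Finally, the stable endomorphism ring of the bimodule $A$ is a quotient of the centre of $A$, which is a local ring.
\end{proof}

The map $\alpha\mapsto\lambda(\alpha\cap-)$ identifies $\HH^m(A)$ with $D\HH_m(A)$, and $\Delta$ is by definition the transpose of Connes' operator. By \cite{Tr}, for classes $\alpha,\beta$ of even degree we have
\begin{equation}\label{eq:BV}
 \pm[\alpha,\beta]=\Delta(\alpha\beta)-\Delta(\alpha)\beta-\alpha\Delta(\beta).
\end{equation}

Mixed complexes are graded homologically. Thus a \emph{mixed complex} $(M,b,B)$ has anticommuting differentials $b$ and $B$ of degrees $-1$ and $1$. We write $\HH_*(M)$ for the homology of $b$. Let $u$ have degree $-2$, and put $\partial=b+uB$. The homology groups of $\partial$ on $M[[u]]$ and on $M((u))$ are denoted by $\HC^-_*(M)$ and $\HP_*(M)$. All three theories take triangles of mixed complexes to long exact sequences. Setting $u=0$ gives a map $\HC^-_*(M)\to\HH_*(M)$, written $x\mapsto\bar x$, whose image is annihilated by $B$. We denote by $C(\cC)$ the Hochschild mixed complex of a dg category $\cC$.

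\begin{proposition}\label{prop:good}
Let $N=C(A)$, and let $DN$ be the graded dual mixed complex.
\begin{enumerate}[(i)]
\item The map $\HC^-_0(N)\to\HP_0(N)$ is bijective, and $\HP_{-1}(N)=0$.
\item $\HC^-_1(DN)=0$, and $\HC^-_0(DN)$ is the space of traces on $A$.
\item The traces $\varepsilon_1,\dots,\varepsilon_r$ span $\HP_0(DN)$, and $\lambda$ is zero in $\HP_0(DN)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complex $N$ lies in non-negative degrees and $DN$ in non-positive degrees. This gives (ii) and the first part of (i). By Goodwillie's theorem \cite{Go}, periodic cyclic homology in characteristic zero is unchanged by factoring out a nilpotent ideal. Hence $\HP_*(N)$ vanishes in odd degrees, and the Chern characters of $e_1,\dots,e_r$ form a basis of $\HP_0(N)$. The group $\HP_0(DN)$ is the even periodic cyclic cohomology of $A$. It is dual to $\HP_0(N)$, because the cyclic homology groups of $A$ are finite-dimensional. A trace pairs with the Chern character of $e_i$ by evaluation at $e_i$, and (iii) follows.
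\end{proof}

For a dg category $\cC$, the ring $\HH^*(\cC)$ acts on $\HH_*(\cC)$ by the cap product $\iota$. These operators satisfy $[[B,\iota_\alpha],\iota_\beta]=\pm\iota_{[\alpha,\beta]}$ (see \cite{DTT}). We need a consequence of this identity at the level of chains.

\begin{proposition}\label{prop:strict}
Let $\cC$ be a dg category Morita equivalent to a dg algebra, and let $\chi\in\HH^n(\cC)$ with $n$ even. There are a mixed complex $(M,b,B)$ quasi-isomorphic to $C(\cC)$ and an endomorphism $c$ of $(M,b)$ of degree $-n$ such that $c$ induces $\iota_\chi$ and
\[
 [[[B,c],c],c]=0 .
\]
\end{proposition}

\begin{proof}
The Hochschild cochains and chains of a dg algebra form an algebra over the two-coloured operad of Kontsevich and Soibelman \cite{KS}. In characteristic zero this operad is quasi-isomorphic to its homology, the operad of calculi \cite{DTT}. By rectification \cite{Hi}, the pair is quasi-isomorphic to a strict dg calculus $(G,M)$, compatibly with the mixed structure and with the operations on homology. In such a calculus, $M$ is a dg module over the graded commutative dg algebra $G$, and $[[B,\iota_g],\iota_h]=\pm\iota_{[g,h]}$ for $g,h\in G$. Take $c=\iota_g$ for a cocycle $g$ representing $\chi$.
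\end{proof}

\section{The mixed complex of the singularity category}\label{sec:sing}

We keep the symmetric algebra $A$ and the reduced trace $\lambda$. Let $\cV$ be the dg category of bounded complexes of finite-dimensional $A$-modules, with derived Hom complexes. The dg quotient $\cC=\cV/\per A$ is the singularity category of $A$. Both categories are generated by the sum of the simple modules, so they are Morita equivalent to dg algebras.

The following duality is known (compare \cite{HLW}). We include a proof because we need its compatibility with the cap product.

\begin{lemma}\label{lem:dual}
There is an isomorphism $C(\cV)\cong DC(A)$ in the derived category of mixed complexes. There is also a ring homomorphism $\alpha\mapsto\alpha_\cV$ from $\HH^*(A)$ to $\HH^*(\cV)$ such that, up to sign, $\iota_{\alpha_\cV}$ corresponds to the transpose of $\iota_\alpha$. If $\chi$ is a periodicity class, then the cone of $\chi_\cV$ lies in the thick subcategory generated by the bimodule $\cV(-,A)\otimes_K\cV(A,-)$.
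\end{lemma}

\begin{proof}
For $Z\in\cD^b(\mod A^e)$, define a $\cV$-bimodule by
\[
 F_Z(U,U')=\RHom_{A^e}\big(\Hom_K(U',U),Z\big).
\]
This construction is exact in $Z$. For finite-dimensional modules $L,L'$ we have
\begin{equation}\label{eq:F}
 F_{DA}(U,U')\cong\cV(U,U'),\qquad
 F_{\Hom_K(L,L')}(U,U')\cong\cV(U,L')\otimes_K\cV(L,U').
\end{equation}
Evaluation gives a morphism $F_Z(U,U')\otimes_KDZ\to\Hom_K(U,U')$ of bimodules over $\cV\otimes_KA^{\op}$. Its target is the pull-back of the diagonal bimodule of $\per K$ along the forgetful functor $\cV\otimes_KA^{\op}\to\per K$. Taking Hochschild homology, we get a pairing
\[
 \HH_{-m}(\cV,F_Z)\otimes_K\HH_m(A,DZ)\longrightarrow\HH_0(\per K)=K
\]
which is natural in $Z$. For $Z=\Hom_K(L,L')$ it is, by \eqref{eq:F}, the duality between $\Ext^m_A(L,L')$ and $\Tor^A_m(L,DL')$. All simple bimodules have this form. By exactness, the pairing is therefore perfect for every $Z$.

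For $Z=DA$, the pairing is induced by the forgetful functor itself, so it comes from a morphism of mixed complexes. This proves the first assertion. A class $\alpha\in\HH^m(A)$ induces a morphism $DA\to DA[m]$, and we let $\alpha_\cV$ be its image under $F$. The compatibility with cap products is the naturality of the pairing. Finally, the cone of $\chi_\cV$ is $F_Z$ for a perfect complex $Z$. The projective bimodule $\Hom_K(A,A)$ generates the perfect complexes, so the last assertion follows from \eqref{eq:F}.
\end{proof}

Induction of bimodules along $\cV\to\cC$ takes the diagonal to the diagonal. It therefore turns $\alpha_\cV$ into a class $\alpha_\cC\in\HH^*(\cC)$, and the map $\HH_*(\cV)\to\HH_*(\cC)$ intertwines the two cap products. We write $\alpha x$ for $\iota_{\alpha_\cC}(x)$.

By Proposition~\ref{prop:good}(ii) and Lemma~\ref{lem:dual}, the traces $\lambda,\varepsilon_1,\dots,\varepsilon_r$ are classes in $\HC^-_0(\cV)$. Denote their images in $\HC^-_0(\cC)$ by $\omega,\omega_1,\dots,\omega_r$.

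\begin{proposition}\label{prop:sing}
The singularity category has the following properties.
\begin{enumerate}[(a)]
\item The map $\HC^-_1(\cC)\to\HP_1(\cC)$ is injective.
\item The class $\omega$ is zero in $\HP_0(\cC)$, and $\omega_1,\dots,\omega_r$ span $\HP_0(\cC)$.
\item $\bar\omega_i=s_i\bar\omega$ for all $i$.
\item If $\alpha\in\HH^m(A)$, $m\geq2$, and $B(\alpha\bar\omega)=0$, then $\Delta(\alpha)=0$.
\item Every periodicity class acts invertibly on $\HH_*(\cC)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=C(A)$. Keller's localization theorem \cite{Ke1} and Lemma~\ref{lem:dual} give a triangle of mixed complexes
\[
 N\longrightarrow DN\longrightarrow C(\cC)\longrightarrow N[1].
\]
We apply Proposition~\ref{prop:good} to its long exact sequences.

Since $\HC^-_1(DN)=0$, the connecting map $\HC^-_1(\cC)\to\HC^-_0(N)$ is injective. So is its composite with $\HC^-_0(N)\to\HP_0(N)$. This composite factors through $\HP_1(\cC)$, which proves (a).

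Since $\HP_{-1}(N)=0$, the map $\HP_0(DN)\to\HP_0(\cC)$ is surjective, and (b) follows from Proposition~\ref{prop:good}(iii). Part (c) follows from \eqref{eq:socle}.

For (d), note that $B(\alpha\bar\omega)$ is, up to sign, the image of $\Delta(\alpha)$ under the map
\[
 \HH^{m-1}(A)\cong\HH_{1-m}(DN)\longrightarrow\HH_{1-m}(\cC).
\]
This map is injective, because $\HH_{1-m}(N)=0$.

Finally, the module $A$ is zero in $\cC$. By the last part of Lemma~\ref{lem:dual}, the cone of $\chi_\cC$ is then zero for every periodicity class $\chi$, and (e) follows.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{sec:p1}

Let $\chi\in\HH^n(A)$ be any periodicity class. We will correct it by a central unit of the form $1+s$, with $s$ in the socle. Choose $M$ and $c$ for the class $\chi_\cC$ as in Proposition~\ref{prop:strict}. By Proposition~\ref{prop:sing}(e), the map $c$ is a quasi-isomorphism.

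\begin{lemma}\label{lem:loc}
We may assume that $c$ is bijective and that there are operators $X,Y$ of degree $1$ on $M$ with
\[
 B_j:=c^{-j}Bc^j=B+jX+j^2Y\qquad(j\in\bZ).
\]
These operators satisfy
\begin{equation}\label{eq:XY}
 \partial X+X\partial=0,\qquad \partial Y+Y\partial=-uX^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $L=[B,c]$ and $Q=[L,c]$, so that $Q$ commutes with $c$. For $x\in M$ and $j\geq0$ we have
\[
 B(c^jx)=c^jBx+jc^{j-1}Lx+\tbinom j2c^{j-2}Qx .
\]
We use this formula, for all $j\in\bZ$, to define $B$ on the localization $M[c^{-1}]$. The right-hand side is unchanged when $(j,x)$ is replaced by $(j-1,cx)$, so the definition is consistent. On $M[c^{-1}]$, the operator $B_j$ is a polynomial in $j$ of degree at most two.

For $x\in M$, the elements $B_j^2x$ and $(bB_j+B_jb)x$ are polynomials in $j$ which vanish for $j\geq0$. Hence they vanish for all $j$, and $M[c^{-1}]$ is a mixed complex. The natural map $M\to M[c^{-1}]$ is a quasi-isomorphism of mixed complexes, so we may replace $M$ by $M[c^{-1}]$.

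Comparing coefficients of $j$ and $j^2$ in $bB_j+B_jb=0$ shows that $X$ and $Y$ anticommute with $b$. The same coefficients in $B_j^2=0$ give $BX+XB=0$ and $BY+YB=-X^2$. This proves \eqref{eq:XY}.
\end{proof}

In particular, $X$ and $Y$ act on $\HH_*(\cC)$.

\begin{proposition}\label{prop:key}
There is an element $s$ in the span of $s_1,\dots,s_r$ such that
\[
 X\bar\omega=0\qquad\text{and}\qquad Y\bar\omega+X(s\bar\omega)=0
\]
in $\HH_1(\cC)$.
\end{proposition}

\begin{proof}
Represent $\omega$ and the $\omega_i$ by cycles in $M[[u]]$, denoted by the same letters. By Proposition~\ref{prop:sing}(b), we have $\omega=\partial v$ for some $v\in M((u))$ of degree $1$.

(1) The element $X\omega\in M[[u]]$ is a cycle of degree $1$. It equals $-\partial Xv$, so it is a boundary in $M((u))$. By Proposition~\ref{prop:sing}(a), there is $\beta\in M[[u]]$ with
\[
 X\omega=\partial\beta .
\]
Setting $u=0$ gives $X\bar\omega=0$.

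(2) Consider the element
\[
 y=Y\omega-uX\beta\in M[[u]]
\]
of degree $1$. It is a cycle, since \eqref{eq:XY} gives
\[
 \partial Y\omega=-uX^2\omega=-uX\partial\beta=u\,\partial X\beta .
\]
In $M((u))$ we have $Y\omega=Y\partial v=-\partial Yv-uX^2v$, and therefore
\[
 y=-\partial Yv-X\gamma,\qquad\text{where }\gamma=u(Xv+\beta).
\]
The element $\gamma$ has degree $0$, and $\partial\gamma=u(-X\omega+X\omega)=0$. By Proposition~\ref{prop:sing}(b), it is homologous in $M((u))$ to $\sum_it_i\omega_i$ for some $t_i\in K$.

(3) It follows that $y+X\big(\sum_it_i\omega_i\big)$ is a cycle of degree $1$ in $M[[u]]$ which is a boundary in $M((u))$. By Proposition~\ref{prop:sing}(a), it is a boundary in $M[[u]]$. Set $u=0$ and use Proposition~\ref{prop:sing}(c). This gives the second equation, with $s=\sum_it_is_i$.
\end{proof}

We now complete the proof of Theorem~\ref{th:1}. Put $\chi'=(1+s)\chi$. This is a periodicity class, and $(\chi')^j=(1+js)\chi^j$ because $s^2=0$. The rest of the computation takes place in $\HH_*(\cC)$.

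Both $\bar\omega$ and $s\bar\omega$ lift to $\HC^-_0(\cC)$, so they are annihilated by $B$. The operator $2Y=\chi^{-2}[[B,\chi],\chi]$ is a cap product, so it commutes with $s$. Using Proposition~\ref{prop:key}, we obtain
\begin{align*}
 (\chi')^{-j}B\big((\chi')^j\bar\omega\big)
 &=(1-js)(B+jX+j^2Y)(\bar\omega+js\bar\omega)\\
 &=(1-js)\big(j^2(Y\bar\omega+X(s\bar\omega))+j^3sY\bar\omega\big)
 =j^3sY\bar\omega .
\end{align*}
The left-hand side is a polynomial in $j$ of degree at most two, since $[[[B,\chi'],\chi'],\chi']=0$ on $\HH_*(\cC)$. Hence both sides vanish. Proposition~\ref{prop:sing}(d) now gives $\Delta((\chi')^j)=0$ for all $j\geq1$, and \eqref{eq:BV} gives $[\chi',\chi']=0$. \qed

\section{Proof of Theorem~\ref{th:2}}\label{sec:p2}

Let $\cA$ be a dg algebra which is a $d\bZ$-cluster tilting object of $\per\cA$, with $A=H^0(\cA)$ a basic algebra, and put $n=d+2$. The cohomology $H=H^*(\cA)$ is concentrated in degrees divisible by $d$. So the first possibly non-zero higher operation of a minimal $A_\infty$-model of $\cA$ is $m_n$. Its class
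\[
 m\in\HH^{n,-d}(H)
\]
is the \emph{universal Massey product} of $\cA$, and the $A_\infty$-relations give $[m,m]=0$. We use the following results of Jasso and Muro, which hold over any perfect field. Parts (i) and (ii) are from \cite{JM1}, and (iii) is from \cite[Theorem~C]{JM2}.

\begin{theorem}\label{th:JM}
\begin{enumerate}[(i)]
\item Let $\Lambda$ be a self-injective algebra and $I$ an invertible bimodule stably isomorphic to $\Omega^{d+2}_{\Lambda^e}(\Lambda)$. Then there is a dg algebra $\cA$ as above with $H^0(\cA)\cong\Lambda$ and $H^{-d}(\cA)\cong I$.
\item For any $\cA$ as above, the restriction of $m$ to $\Ext^n_{A^e}(A,H^{-d})$ induces a stable isomorphism $\Omega^n_{A^e}(A)\to H^{-d}$.
\item Suppose that $H\cong DH$ as graded $H$-bimodules, after a shift by $k$, and let $\Delta_H$ be the Batalin--Vilkovisky operator defined by this isomorphism. If $\Delta_H(m)=0$, then $\cA[k]\cong D\cA$ in $\cD(\cA^e)$.
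\end{enumerate}
\end{theorem}

Assume now the hypotheses of Theorem~\ref{th:2}. Then $H=A[f^{\pm1}]$ for a central element $f$ of degree $-d$. By Theorem~\ref{th:JM}(ii), the restriction of $m$ is $\alpha f$ for a periodicity class $\alpha\in\HH^n(A)$. Fix a reduced trace $\lambda$, and let $\chi$ be the class given by Theorem~\ref{th:1}. By Lemma~\ref{lem:per}, we have $\alpha=z\chi$ for a central unit $z$. After replacing $f$ by $zf$, we may assume that $\alpha=\chi$.

\begin{lemma}\label{lem:massey}
We have $m=\chi f$, where $\chi$ is extended $K[f^{\pm1}]$-multilinearly to $H$.
\end{lemma}

\begin{proof}
Since $d$ is even, no signs arise from the grading. The K\"unneth formula \cite{LZ} gives
\[
 \HH^{p,*}(H)=\HH^p(A)[f^{\pm1}]\oplus\HH^{p-1}(A)[f^{\pm1}]\,\delta ,
\]
where $\delta$ is the derivation $f\,\partial/\partial f$. The bracket is that of a tensor product of Gerstenhaber algebras: it extends the bracket of $\HH^*(A)$, the classes $f$ and $\delta$ have zero bracket with $\HH^*(A)$, and $[\delta,f]=f$.

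Restriction to $A$ annihilates the second summand. Thus $m=\chi f+\mu f\delta$ for some $\mu\in\HH^{n-1}(A)$. The component of $[m,m]$ in the first summand is
\[
 \big([\chi,\chi]\pm2\chi\mu\big)f^2 .
\]
Since $[m,m]=0$ and $[\chi,\chi]=0$, we get $\chi\mu=0$. Then $\mu=0$ by Lemma~\ref{lem:per}.
\end{proof}

For $k\in\bZ$, define a trace on $H$ by $\lambda_k\big(\sum_ia_if^i\big)=\lambda(a_k)$. It is non-degenerate, so it identifies $DH$ with a shift of $H$. Every shift by a multiple of $d$ occurs in this way. On a normalized $n$-cochain $g$, the corresponding operator $\Delta_H$ is given by
\[
 \lambda_k\big((\Delta_Hg)(x_1,\dots,x_{n-1})\,x_n\big)
 =\sum_{i=1}^n\pm\lambda_k\big(g(x_i,\dots,x_n,x_1,\dots,x_{i-1})\big),
\]
with the same signs as in the formula for $\Delta$ on $A$ \cite{Tr}. Take for $g$ the multilinear extension of a cocycle representing $\chi$, multiplied by $f$. Substituting $x_i=a_if^{k_i}$ shows that $\Delta_H(\chi f)=\Delta(\chi)f$. This is zero by the choice of $\chi$.

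By Lemma~\ref{lem:massey} and Theorem~\ref{th:JM}(iii), we conclude that $\cA[kd]\cong D\cA$ in $\cD(\cA^e)$ for every $k\in\bZ$. The cases $k=0$ and $k=1$ give Theorem~\ref{th:2}. \qed

\section{Proof of Theorem~\ref{th:3}}\label{sec:p3}

Put $d=n-2$. We first pass from a dg algebra $\cA$ satisfying the hypotheses of Theorem~\ref{th:2} to its truncation $R=\tau_{\leq0}\cA$. This is a dg algebra in non-positive degrees, with $H^*(R)=A[f]$. We use the standard truncation functors on $\cD(R)$ and $\cD(R^e)$.

\begin{lemma}\label{lem:hyp}
The algebra $A$ is a hypersurface of degree $-d$ in $R$.
\end{lemma}

\begin{proof}
Regard the isomorphism $\cA[d]\cong\cA$ as one of $R$-bimodules, and apply $\tau_{\leq-d}$. This gives $R[d]\cong\tau_{\leq-d}R=\tau_{\leq-1}R$. The required triangle is now the truncation triangle $\tau_{\leq-1}R\to R\to H^0(R)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
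The dg algebra $R$ is smooth.
\end{lemma}

\begin{proof}
(1) We show that every finite-dimensional $A$-module is perfect over $R$. Let $U\in\per\cA$. Since $\cA$ is $d$-cluster tilting, \cite[Theorem~3.1]{IY} gives triangles $U_{i+1}\to T_i\to U_i$ with $U_0=U$, with $T_i$ and $U_{d-1}$ in $\add\cA$, and with $H^0(T_i)\to H^0(U_i)$ surjective. By this surjectivity, the triangles remain triangles in $\cD(R)$ after applying $\tau_{\leq0}$. Hence $\tau_{\leq0}U$ is perfect over $R$. Applying this also to $U[-1]$ shows that $\tau_{\leq-1}U$ is perfect, and so $H^0(U)$ is perfect.

Every finite-dimensional $A$-module has the form $H^0(U)$. Indeed, as $H^1(\cA)=0$, we may take for $U$ the cone of a morphism in $\add\cA$ which induces a projective presentation of the module.

(2) Starting from $Z_0=R$, choose triangles $Z_{i+1}\to P_i\to Z_i$ in $\cD(R^e)$, where $P_i\in\add R^e$ and $H^0(P_i)\to H^0(Z_i)$ is a projective cover. Each $Z_i$ has cohomology in non-positive degrees, finite-dimensional in each degree. Let $S,S'$ be simple $A$-modules and $W=\Hom_K(S,S')$. Minimality of the covers gives
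\[
 \Hom_{A^e}\big(H^0(Z_i),W\big)\cong\Hom_{\cD(R^e)}(R,W[i])\cong\Hom_{\cD(R)}(S,S'[i]).
\]
By (1), this vanishes for large $i$. Every simple $A^e$-module is of the form $W$, so there is $i_0$ such that $H^0(Z_i)=0$ for all $i\geq i_0$. For these $i$ we have $P_i=0$ and $Z_{i+1}=Z_i[-1]$. Hence all cohomology of $Z_{i_0}$ vanishes, and $R$ is perfect over $R^e$.
\end{proof}

\begin{lemma}\label{lem:CY}
We have $\RHom_{R^e}(R,R^e)\cong R[-d-1]$ in $\cD(R^e)$.
\end{lemma}

\begin{proof}
The cohomology of $R$ is bounded above and finite-dimensional in each degree. Hence $R\to DDR$ and $R\otimes_KR\to\Hom_K(DR,R)$ are quasi-isomorphisms. The second of these respects both the outer and the inner bimodule structure. It gives an isomorphism of bimodules
\[
 \RHom_{R^e}(R,R^e)\cong\RHom_R(DR,R).
\]
Since $\cA\cong(D\cA)[-d]$, we have
\[
 \tau_{\geq1}\cA=\tau_{\geq d}\cA\cong(\tau_{\geq0}D\cA)[-d]=(DR)[-d]
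\]
in $\cD(R^e)$. We thus obtain a triangle of $R$-bimodules
\begin{equation}\label{eq:tri}
 (DR)[-d-1]\longrightarrow R\longrightarrow\cA\longrightarrow(DR)[-d].
\end{equation}
The algebra $H^*(\cA)=H^*(R)[f^{-1}]$ is flat over $H^*(R)$, and $f$ acts locally nilpotently on $H^*(DR)$. So $\cA\Lotimes_RDR=0$, and therefore
\[
 \RHom_R(\cA,R)\cong D(\cA\Lotimes_RDR)=0 .
\]
Applying $\RHom_R(-,R)$ to \eqref{eq:tri} now gives $R\cong\RHom_R(DR,R)[d+1]$, as required.
\end{proof}

We can now prove the four implications of Theorem~\ref{th:3}.

(i)$\Rightarrow$(ii). Let $\cA$ be the dg algebra given by Theorem~\ref{th:JM}(i) for $\Lambda=I=A$. The category $\per\cA$ is Hom-finite, idempotent complete and algebraic, and $\cA$ is a $d$-cluster tilting object in it with endomorphism algebra $A$. By Theorem~\ref{th:2}, both $\Sigma^d=-\Lotimes_\cA\cA[d]$ and the Serre functor $-\Lotimes_\cA D\cA$ are isomorphic to the identity.

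(ii)$\Rightarrow$(iii). Let $\cT$ be the category and $T$ the object in (ii). Since $T$ generates $\cT$, there is an equivalence $\cT\simeq\per\cA$ taking $T$ to $\cA$, for some dg algebra $\cA$ \cite{Ke2}. The isomorphism of $\Sigma^d$ with the identity shows that $T$ is $d\bZ$-cluster tilting and that $H^{-d}(\cA)\cong A$ as bimodules. So $\cA$ satisfies the hypotheses of Theorem~\ref{th:2}, and (iii) follows from Lemmas \ref{lem:hyp}, \ref{lem:smooth} and \ref{lem:CY}.

(iii)$\Rightarrow$(iv). This holds by definition.

(iv)$\Rightarrow$(i). Let $A$ be a hypersurface of degree $-d$ in a smooth dg algebra $R$. Then $P=A\Lotimes_RA$ is perfect over $A^e$, since it is induced from the perfect $R^e$-module $R$. Apply $A\Lotimes_R-$ to the triangle $R[d]\to R\to A$. We find that $P$ has cohomology only in degrees $0$ and $-d-1$, and that both cohomology bimodules are isomorphic to $A$. The truncation triangle of $P$ in $\cD(A^e)$ is therefore
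\[
 A[d+1]\longrightarrow P\longrightarrow A\longrightarrow A[d+2].
\]
Its last morphism is a periodicity class of degree $n$. \qed

\medskip

We close with the statement in positive characteristic.

\begin{corollary}\label{cor:p}
Given $\ell$ and an even integer $n\geq4$, there is $p_0$ such that Theorem~\ref{th:3} holds for all symmetric algebras of dimension at most $\ell$ over all algebraically closed fields of characteristic $p>p_0$.
\end{corollary}

\begin{proof}
Consider the assertion that every symmetric algebra of dimension at most $\ell$ and period dividing $n$, with any reduced trace, has a periodicity class $\chi$ of degree $n$ with $\Delta(\chi)=0$ and $[\chi,\chi]=0$. It involves only the structure constants, the trace, and linear algebra in a bounded part of the bar resolution. So it is a first-order sentence in the language of fields. By Theorem~\ref{th:1}, it holds in all algebraically closed fields of characteristic zero. By compactness, it holds in all algebraically closed fields of sufficiently large characteristic. Apart from this assertion, the arguments of Sections \ref{sec:p2} and \ref{sec:p3} require only that the characteristic is different from $2$.
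\end{proof}

\end{document}
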